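\documentclass[11pt]{amsart}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\ov}{\overline}
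\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subset}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Boundary collapse for spacelike MCF]{Boundary collapse for spacelike mean curvature flow at large contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact spacelike hypersurface of a globally hyperbolic spacetime, moving by mean curvature while its boundary slides along a spacelike Cauchy hypersurface at a constant hyperbolic angle. We determine how the boundary collapses when the angle is large, in all dimensions and with no convexity, symmetry or energy condition. After a rescaling of time, the flow converges through all of its singularities to a motion of Cauchy horizons, whose edge recedes with speed equal to the reciprocal of the affine length of the null generators. This motion is uniquely determined by the initial data. Over a hyperplane of Minkowski space it is given by a formula.
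\end{abstract}

\maketitle

\section{Introduction}

We study mean curvature flow of spacelike hypersurfaces $M_t$ whose boundary meets a spacelike hypersurface $\Si$ at a constant angle. W.~Klingenberg, B.~Lambert and J.~Scheuer \cite{KLS} observed that this boundary condition provides gradient estimates almost for free, at the price of a new kind of singularity: the boundary may collapse. They ruled this out for mean convex graphical discs in a strictly convex cone of $\bbR^3_1$, which expand for all time. In this paper we describe the collapse itself. We show that it always takes place when the angle is large, and that it then follows a law which involves only the causal structure and the null geodesics of the ambient spacetime.

Let $N$ be a globally hyperbolic spacetime of dimension $n+1\geq 3$, and let $\Si$ be a smooth spacelike Cauchy hypersurface with future-directed unit normal $\mu$. For $\al>1$ the flow is given by
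\begin{equation}\label{eq:MCF}
\begin{cases}
(\del_t x)^\perp=\vec H&\text{on } M_t,\\
x\in\Si&\text{on }\del M_t,\\
-\ip{\nu}{\mu}=\al&\text{on }\del M_t,
\end{cases}
\end{equation}
where $\nu$ is the future-directed unit normal of $M_t\sub N^+:=J^+(\Si)$. We call $A\sub N^+$ a \emph{past set} if $J^-(A)\cap N^+=A$, and we write $A^\circ$ for its interior relative to $N^+$. We always assume that $M_t$ is the relative boundary of a compact past set $K_t$, the region between $\Si$ and $M_t$. To continue the flow through singularities we use viscosity solutions for $K_t$, see Definition~\ref{def:weak}.

For $X\in N^+$, $y\in\Si$ and a unit vector $v\in T_y\Si$ we write
\[\cS(X)=J^-(X)\cap\Si,\qquad \ga_{y,v}(r)=\exp_y\big(r(\mu+v)\big)\]
for the \emph{shadow} of $X$ and the null geodesic leaving $y$ in direction $v$. We allow the following initial data.

\begin{defn}\label{def:admissible}
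A nonempty compact past set $K$, with $\Om:=K^\circ\cap\Si$, is \emph{admissible} if
\begin{enumerate}[(i)]
\item $K$ is the closure of $K^\circ$, $\Om$ is the interior of its closure in $\Si$, and $\Om\neq\Si$;
\item whenever $y\in\Om$ and $\ga_{y,v}(r)\in K$, we have $\ga_{y,v}([0,r))\sub K^\circ$.
\end{enumerate}
\end{defn}

The region below a compact spacelike hypersurface $M_0$ which meets $\Si$ transversally, and only along $\del M_0\neq\emptyset$, is admissible. So is the closure of the domain of dependence $D^+(\Om)$, if it is compact and $\Om$ is as in (i).

Given $K$ and a set $W\sub\Si$, we define
\begin{equation}\label{eq:ell}
\ell(W,y,v)=\sup\big\{r>0\colon \ga_{y,v}(r)\in K\text{ and }\cS(\ga_{y,v}(r))\sub W\cup\{y\}\big\},
\end{equation}
with $\sup\emptyset=0$. If $W$ is a smooth domain with inward normal $v$ at $y\in\del W$, then $\ell$ is the affine length of the generator of the Cauchy horizon of $W$ which starts at $y$, followed until it leaves either the horizon or $K$. The limiting law is that $\del W$ moves inwards with speed $1/\ell$. The time $T(y)$ at which it passes through $y$ then solves
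\begin{equation}\label{eq:limit}
\begin{cases}
|\n T|=\ell\big(\{T\geq T(y)\},\,y,\,\n T/|\n T|\big)&\text{in }\Om,\\
T=0&\text{on }\Si\setminus\Om.
\end{cases}
\end{equation}
We understand this nonlocal equation in the viscosity sense of Definition~\ref{def:limit}. We can now state the main theorem.

\begin{thm}\label{thm:main}
Suppose that $K$ is admissible. Then:
\begin{enumerate}
\item Equation \eqref{eq:limit} has exactly one solution $T$. It is Lipschitz, and positive in $\Om$.
\item For all sufficiently large $\al$ there is a weak solution $(K^\al_t)_{t\geq0}$ of \eqref{eq:MCF} with $K^\al_0=K$. It vanishes at a finite time $t_\al$, and
\[\lim_{\al\to\infty}t_\al\log\al=\max_\Om T.\]
\item As $\al\to\infty$, the rescaled flows $\{(X,s)\colon X\in K^\al_{s/\log\al}\}$ converge in the Hausdorff sense to
\[\cK^\infty:=\big\{(X,s)\in K\times[0,\infty)\colon T\geq s\text{ on }\cS(X)\big\}.\]
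\end{enumerate}
\end{thm}

In the limit, therefore, the hypersurface consists of a part of the initial hypersurface, which has not moved, and a part of the Cauchy horizon of $\{T\geq s\}$. Over a hyperplane we can say what $T$ is.

\begin{thm}\label{thm:flat}
Suppose that $\Si=\bbR^n\times\{0\}\sub\bbR^{n+1}_1$ and that $K$ is admissible. Let $d_\Om$ be the distance to $\bbR^n\setminus\Om$. Then:
\begin{enumerate}
\item $T$ is the smallest nonnegative lower semicontinuous function with
\begin{equation}\label{eq:game}
T(y)\geq\tfrac12\big(r^2-|y-x|^2\big)+\min_{\ov B_r(x)}T\qquad\text{for all }(x,r)\in K,\ y\in\ov B_r(x).
\end{equation}
\item For all $y$,
\begin{equation}\label{eq:formula}
T(y)\leq\tfrac12\max_{x\in\bbR^n}\big(d_\Om(x)^2-|x-y|^2\big),
\end{equation}
with equality if $K=\ov{D^+(\Om)}$. In that case $t_\al\sim R^2/(2\log\al)$, where $R$ is the inradius of $\Om$, and the final slices $K^\al_{t_\al}$ accumulate only at centres of largest inscribed balls.
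\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item All weak or classical solutions whose initial data converge to $K$ follow the same limit for as long as they are defined, see Theorem~\ref{thm:full}.
\item Any connected acausal spacelike hypersurface may serve as $\Si$, since it is a Cauchy hypersurface of its domain of dependence. This includes the spacelike cones of \cite{KLS} with the apex rounded off.
\item Formula \eqref{eq:formula} shows when the boundary pinches into several pieces, and that ellipsoids shrink homothetically in the limit, see Remark~\ref{rem:examples}.
\item These results are asymptotic in $\al$. For a fixed angle we neither classify the singularities nor claim that weak solutions are unique. We do confirm the expectation of \cite{KLS} that rotationally symmetric self-shrinkers exist, see Proposition~\ref{prop:shrinker}.
\end{enumerate}
\end{rem}

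Spacelike mean curvature flow was used by K.~Ecker and G.~Huisken \cite{EH} to construct slices of prescribed mean curvature. Boundary value problems have been treated by Ecker \cite{Ecker97}, Lambert \cite{Lambert} and Lambert and J.~Lotay \cite{LL}, among others. The emphasis in these works is on keeping the flow away from the light cone, whereas here null hypersurfaces govern the motion. Ecker \cite{Ecker03} studied the flow near null initial data, and J.~Herv\'as \cite{Hervas} has recently developed spacelike Brakke flows with boundary. For boundary collapse we know only of the self-shrinking curves of H.~Halldorsson \cite{Hall}, as pointed out in \cite{KLS}.

The Euclidean counterpart of \eqref{eq:MCF} was studied by A.~Freire \cite{Freire}. At small angles both problems formally reduce to the flame propagation problem of L.~Caffarelli and J.~L.~V\'azquez \cite{CV}, see also \cite{LMZ}. The large angle regime exists only in Lorentzian signature. Its closest relative appears to be the collapsing sandpile of L.~C.~Evans, M.~Feldman and R.~Gariepy \cite{EFG}, see also \cite{Feldman}, where a limit of the $p$-Laplace flow leads to a different velocity which also depends on inscribed balls. For a general theory of nonlocal flows in $\bbR^n$ see \cite{CMP}. Inequality \eqref{eq:game} corresponds to a two-player game in the spirit of R.~Kohn and S.~Serfaty \cite{KS}, and \eqref{eq:formula} is related to the power distance of computational geometry \cite{Edel}.

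The proof rests on one computation. If a hypersurface close to a null hypersurface moves by mean curvature with a large speed $V$, then its hyperbolic angle decreases along the generators at rate $V+O(1)$, and all curvature terms are contained in the error. The angle is about $\log\al$ at the boundary and must be used up by the end of the generator, so $V\ell\approx\log\al$. We make this rigorous with barriers supported near a single null geodesic, using the relaxed limits of G.~Barles and B.~Perthame \cite{BP} and the perturbed test functions of Evans \cite{Evans}. The main difficulty is that $\ell$ is nonlocal and need not be continuous, and that there is no translation invariance on which to base a comparison principle.

In section \ref{sec:geometry} we collect the geometry of shadows and define both notions of solution. The barriers are constructed in section \ref{sec:barriers}, and section \ref{sec:initial} contains estimates which are independent of the angle. The proof then has three parts:
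\begin{itemize}
\item The upper limit of the flows is a subsolution of \eqref{eq:limit}, see section \ref{sec:upper}.
\item The lower limit is a supersolution, see section \ref{sec:lower}.
\item Subsolutions lie below supersolutions, see section \ref{sec:comparison}.
\end{itemize}
We prove Theorem~\ref{thm:main} in section \ref{sec:proof} and Theorem~\ref{thm:flat} in section \ref{sec:flat}.

\section{Geometric quantities and weak solutions}\label{sec:geometry}

\subsection*{Causal geometry}

We write $\bn$ and $\n$ for the connections of $N$ and $\Si$, $d$ for the distance in $\Si$, and $\tau$ for the Lorentzian distance. We use the following standard facts, see \cite{BEE} and \cite[Chapters 10 and 14]{ONeill}.

The causal relation is closed, the chronological relation is open, and $\tau$ is continuous. Causally related points are joined by a maximising geodesic. The set $J^-(B)\cap N^+$ is compact when $B$ is. The causal geodesics $[0,1]\to N$ with both ends in a compact set have bounded initial velocities. In particular, for a fixed admissible $K$ there is a constant $\ell_*$ with
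\[\ell\leq\ell_*.\]
Every inextendible causal geodesic crosses $\Si$ once and transversally. Hence $\cS(X)$ and $J^-(X)\cap N^+$ depend continuously on $X\in N^+$ in the Hausdorff sense. Closures and interiors of past sets are past sets.

A causal curve whose ends are not chronologically related is an unbroken null geodesic. More generally we have the following \cite[Theorem 10.51]{ONeill}, where $P$ is a spacelike submanifold or a point:
\begin{equation}\label{eq:focal}
\parbox{0.8\textwidth}{A causal curve from $P$ to a point $X\notin I^+(P)$ is a null geodesic normal to $P$, with no focal point of $P$ before $X$.}
\end{equation}

\subsection*{Shadows}

Let $B(y,v,r)\sub\Si$ be the closed geodesic ball of radius $r$ centred at $\exp^\Si_y(rv)$. We will twice use the following consequence of Taylor's theorem. Suppose that two sequences of smooth domains have a common boundary point with a common inward normal, and converge smoothly near that point to domains whose second fundamental forms are strictly ordered there. Then, in a fixed neighbourhood, one is eventually contained in the interior of the other, apart from the common point.

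\begin{lemma}[Small shadows]\label{lem:small}
Let $\Gamma\sub\Si$ be compact and $\theta\in(0,1)$. For all $y\in\Gamma$, all unit vectors $v$ and all sufficiently small $r>0$, depending only on $\Gamma$ and $\theta$,
\[B(y,v,\theta r)\sub\cS(\ga_{y,v}(r))\sub B(y,v,r/\theta).\]
\end{lemma}

\begin{proof}
For small $r$, all causal curves from $\Si$ to $\ga_{y,v}(r)$ lie in a convex neighbourhood of $y$. The three sets are then smooth domains with inward normal $v$ at $y$. After scaling by $1/r$ they converge smoothly as $r\to0$, uniformly in $y$ and $v$, to internally tangent Euclidean balls of radii $\theta$, $1$ and $1/\theta$.
\end{proof}

The next Lemma replaces translation invariance. It says that a shadow can be moved outwards if we shorten its generator by a fixed factor.

\begin{lemma}[Moving a shadow]\label{lem:move}
Let $\Gamma\sub\Om$ be compact and $\theta\in(0,1)$. There exists $e_*>0$ such that the following holds. Suppose that $y\in\Gamma$, $r>0$, $X=\ga_{y,v}(r)\in K$ and $y\notin I^-(X)$. For $0<e\leq e_*$ let $y'=\exp_y^\Si(-ev)$, let $v'$ be the parallel transport of $v$ to $y'$, and let $X'=\ga_{y',v'}(\theta r)$. Then $X'\in K$, and there is a compact set $W_1\sub\cS(X)$ such that $\rho=d(\cdot,W_1)$ is smooth near $y'$ and
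\[\rho(y')=e,\qquad\n\rho(y')=-v',\qquad\rho<e\ \text{ on }\cS(X')\setminus\{y'\}.\]
\end{lemma}

\begin{proof}
By compactness it suffices to prove the claim for large $j$ along a sequence with $e_j\to0$ and $(y_j,v_j,r_j)\to(y,v,r)$. Put $\sigma=\sqrt\theta$.

Suppose that $r=0$. Then $X_j'\to y\in K^\circ$. We take $W_1=B(y_j,v_j,\sigma r_j)$. By Lemma~\ref{lem:small} we have $W_1\sub\cS(X_j)$ and $\cS(X'_j)\sub B(y_j',v_j',\sigma r_j)$. The claim follows as $\{\rho\leq e_j\}=B(y_j',v_j',\sigma r_j+e_j)$.

Suppose that $r>0$, and write $\ga=\ga_{y,v}$. By admissibility $X_j'\to\ga(\theta r)\in K^\circ$. We take $W_1=\cS(\ga_{y_j,v_j}(\sigma r_j))$. Since $y\notin I^-(\ga(r))$, for $0<r'<r$ the segment $\ga|_{[0,r']}$ contains no pair of conjugate points and is the only causal curve between its ends. If $Y$ is near $\ga(r')$, then every causal geodesic from a point near $y$ to $Y$ is close to $\ga$, and $\exp_Y$ is a local diffeomorphism at the corresponding vector. So in a fixed neighbourhood of $y$, $\cS(Y)$ is a smooth domain which depends smoothly on $Y$.

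A causal curve from a point of $\Si\setminus\{y\}$ to $\ga(\theta r)$, continued along $\ga$, is not an unbroken null geodesic. Therefore
\begin{equation}\label{eq:nested}
\cS(\ga(\theta r))\setminus\{y\}\sub I^-(\ga(\sigma r)).
\end{equation}
In particular, the second fundamental forms of $\del\cS(\ga(\theta r))$ and $\del\cS(\ga(\sigma r))$ at $y$ are ordered. A nonzero vector in the kernel of their difference would be the initial value of a Jacobi field of both light cones. Modulo $\dot\ga$, this field would vanish at $\theta r$ and at $\sigma r$. These points are not conjugate, so the ordering is strict.

Now $W_1$ has inward normal $v_j$ at $y_j$, and its distance function is smooth on an exterior collar of fixed size near $y$. This gives the statements about $\rho$ at $y_j'$. The domains $\cS(X_j')$ and $\{\rho\leq e_j\}$ both have inward normal $v_j'$ at $y_j'$, and they converge smoothly near $y$ to $\cS(\ga(\theta r))$ and $\cS(\ga(\sigma r))$. This proves the last statement in a fixed neighbourhood of $y$. Outside this neighbourhood, \eqref{eq:nested} gives $\cS(X_j')\sub W_1$ for large $j$.
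\end{proof}

\subsection*{Weak solutions of the capillary problem}

A \emph{test function} is a smooth function $F$ on an open subset of $N\times\bbR$ such that $dF>0$ on all future-directed causal vectors of $N$. We set
\[\cM F=\Box F-\frac{\bn^2F(\bn F,\bn F)}{\ip{\bn F}{\bn F}},\qquad\al_F=\frac{dF(\mu)}{\sqrt{-\ip{\bn F}{\bn F}}},\]
where $\Box$ is the trace of $\bn^2$ and $\al_F$ is defined on $\Si$. The level sets of $F$ are spacelike, and they solve \eqref{eq:MCF} precisely when $\del_tF=\cM F$ and $\al_F=\al$. We say that $F$ has a \emph{maximum on $\cA$} at $(X,t)\in\cA$ if its restriction to $\cA\cap(N\times[0,t])$ has a local maximum there, and similarly for minima.

\begin{defn}\label{def:weak}
Let $I=[0,\infty)$ or $I=[0,t_1]$. Let $\cK\sub N^+\times I$ be a closed set whose time slices $K_t$ are compact past sets, possibly empty. Let $\cD$, with slices $D_t$, be the closure of $(N^+\times I)\setminus\cK$. We call $\cK$ a \emph{weak solution} of \eqref{eq:MCF} if the following hold.
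\begin{enumerate}
\item[(W1)] If a test function $F$ has a maximum on $\cK$ at $(X,t)$ with $t>0$, then at this point either $\del_tF\geq\cM F$, or $X\in\Si$ and $\al_F\geq\al$.
\item[(W2)] If a test function $F$ has a minimum on $\cD$ at $(X,t)$ with $t>0$, then at this point either $\del_tF\leq\cM F$, or $X\in\Si$ and $\al_F\leq\al$.
\item[(W3)] $D_0=N^+\setminus K_0^\circ$, and every point of $\cD$ with $t>0$ is a limit of points of $\cD$ with strictly smaller times.
\end{enumerate}
\end{defn}

This is the usual viscosity formulation of an oblique boundary condition \cite{CIL}, together with a condition which forbids sudden disappearance. By (W3), restricting $\cK$ to a shorter interval simply restricts $\cD$, so the restriction is again a weak solution.

\begin{lemma}[Touching]\label{lem:touch}
Let $F$ and $F_0$ be test functions, and suppose that $F$ has a maximum on $\{F_0\leq F_0(X,t)\}\cap(N^+\times\bbR)$ at $(X,t)$, where $t>0$. If $X\notin\Si$, then $\del_tF-\cM F\geq k(\del_tF_0-\cM F_0)$ at $(X,t)$ for some $k>0$. If $X\in\Si$ and $\al_{F_0}>1$, then $\al_F\geq\al_{F_0}$. The reverse inequalities hold at a minimum on $\{F_0\geq F_0(X,t)\}\cap(N^+\times\bbR)$.
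\end{lemma}

\begin{proof}
We use Lagrange multipliers. Off $\Si$ we get $\bn F=k\bn F_0$ with $k>0$, $\del_tF\geq k\del_tF_0$, and $\bn^2F\leq k\bn^2F_0$ on the tangent space of the level set, over which $\cM$ takes the trace. On $\Si$ we get $\n F=k\n F_0$ and $0<dF(\mu)\leq k\,dF_0(\mu)$, and we note that $\al_F^{-2}=1-|\n F|^2/dF(\mu)^2$. Minima are treated in the same way.
\end{proof}

It follows that classical solutions are weak solutions. The only case not covered by the Lemma is a minimum on $\cD$ at a point of $\Si\setminus K_t$, and there $\al_F=1$.

\subsection*{The limit equation}

\begin{defn}\label{def:limit}
A bounded upper semicontinuous function $T\colon\Si\to[0,\infty)$ which vanishes outside $\ov\Om$ is a \emph{subsolution} of \eqref{eq:limit} if
\[|p|\leq\ell\big(\{T\geq T(y)\},y,p/|p|\big)\]
whenever $\psi$ is smooth near $y\in\Si$, $T-\psi$ has a local maximum at $y$ and $p=\n\psi(y)\neq0$.

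A lower semicontinuous function $T\colon\Si\to[0,\infty]$ is a \emph{supersolution} if the following hold at every $y\in\Om$ with $T(y)<\infty$.
\begin{enumerate}
\item[(S1)] If $\psi\leq T$ is continuous on an open set containing $y$ and smooth near $y$, with $\psi(y)=T(y)$ and $p=\n\psi(y)\neq0$, then $|p|\geq\ell(\{\psi>\psi(y)\},y,p/|p|)$.
\item[(S2)] There is no constant $C$ such that $T\geq T(y)-Cd(\cdot,y)^4$ near $y$.
\end{enumerate}
A \emph{solution} is a function which is both a subsolution and a supersolution.
\end{defn}

Condition (S2) takes the place of the equation where the gradient vanishes.

\begin{lemma}[Lipschitz bound]\label{lem:Lipschitz}
A subsolution is $\ell_*$-Lipschitz and vanishes on $\Si\setminus\Om$.
\end{lemma}

\begin{proof}
Fix $y'$ and a geodesic ball about $y'$ of small radius $\rho$, which may be chosen locally uniformly in $y'$. Let $h$ be smooth with $h'>\ell_*$, $h(r)=(\ell_*+\ep)r$ for $r\leq\rho/2$, and $h(\rho)>\sup T$. Since $\ell\leq\ell_*$, the function $T-h(d(\cdot,y'))$ can attain its maximum over the closed ball only at $y'$. Letting $\ep\to0$ gives the Lipschitz bound locally, and hence along curves. Finally, $\Si\setminus\Om$ is the closure of $\Si\setminus\ov\Om$.
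\end{proof}

\section{Almost null barriers}\label{sec:barriers}

From now until section \ref{sec:flat} we assume $\al\geq2$, and we write $s=t\log\al$ for the rescaled time.

Let $\psi$ be smooth near $y\in\Si$ with $p=\n\psi(y)\neq0$, and let $\ga=\ga_{y,p/|p|}$. Suppose that the level set $\{\psi=\psi(y)\}$ has no focal point on $\ga([0,r_2])$. For $w\in\Si$ near $y$ we define
\[E(w,r)=\exp_w\Big(\frac r{|p|}\big(|\n\psi|\mu+\n\psi\big)\Big).\]
The curves $E(w,\cdot)$ are null geodesics and $E(y,\cdot)=\ga$. For $\xi\in T_w\Si$ the product $\ip{\del_rE}{dE(\xi)}$ is independent of $r$, so
\begin{equation}\label{eq:Gauss}
\ip{\del_rE}{dE(\xi)}=d\psi(\xi)/|p|.
\end{equation}
Thus $dE(\xi)$ can be parallel to $\dot\ga$ only if $\xi$ is tangent to the level set. As there are no focal points, $dE$ is invertible along $\{y\}\times[0,r_2]$. Since $\ga$ is injective, $E$ embeds a neighbourhood of $U\times[0,r_2]$ for any sufficiently small closed ball $U$ about $y$. We call
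\[Z=E(U\times[0,r_2])\]
a \emph{tube}, and regard $w$ and $r$ as functions on it. It is a neighbourhood of $\ga([0,r_2))$ in $N^+$.

Put $a=\ip{\bn r}{\bn r}$ and fix $\eta>0$ with $\eta|a|\leq1$ on $Z$. Given $\la,r_1>0$, we define
\begin{equation}\label{eq:barrier}
F_\al=\frac{s-\psi(w)}{|p|}+g(r),\qquad\text{where}\quad g(0)=0,\quad g'(r)=\frac\eta{1+\al^{2\la(r_1-r)}}.
\end{equation}

\begin{lemma}[Barrier]\label{lem:barrier}
$F_\al$ is a test function near $Z\times\bbR$, with $\del_tF_\al=|p|^{-1}\log\al$. As $\al\to\infty$, the following hold uniformly.
\begin{enumerate}[(i)]
\item $g\to\eta\,(r-r_1)_+$ on $Z$.
\item $\log\al_{F_\al}/\log\al\to\la r_1$ on $U$.
\item $\cM F_\al\leq\la\log\al+C$ on $Z$, with $C$ independent of $\al$.
\item If $r_2<r_1$, then $\cM F_\al/\log\al\to\la$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_\al$ and $\phi=-\psi(w)/|p|$. By \eqref{eq:Gauss}, $\bn\phi=-\del_rE$. So $\bn\phi$ is null, $\ip{\bn\phi}{\bn r}=-1$, and
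\[\ip{\bn F}{\bn F}=-g'(2-ag')<0,\qquad dF(\del_rE)=g'>0.\]
Hence $F$ is a test function. Statement (i) follows from dominated convergence. On $U$, $dF(\mu)$ is bounded above and below by positive constants, while $g'(0)$ is comparable to $\al^{-2\la r_1}$. This gives (ii).

Next we have $\ip{\bn F}{\bn r}=ag'-1$, and so
\begin{align*}
\cM F&=\Box F-\tfrac12\ip{\bn F}{\bn\log\big(g'(2-ag')\big)}\\
&=\Box\phi+g'\Box r+ag''+\frac{(1-ag')^2g''}{g'(2-ag')}+\frac{g'\ip{\bn F}{\bn a}}{2(2-ag')}\\
&=\frac{g''}{g'(2-ag')}+O(1).
\end{align*}
Here the error is bounded independently of $\al$, because $0<g'<\eta$. Since $g''/g'=2\la(1-g'/\eta)\log\al$, we obtain
\[\cM F=\la\log\al\;\frac{1-g'/\eta}{1-ag'/2}+O(1).\]
The quotient is at most $1$, which gives (iii). If $r_2<r_1$, then $g'\to0$ uniformly on $Z$, which gives (iv).
\end{proof}

\section{Initial estimates}\label{sec:initial}

We now use level sets of $\tau$ as barriers. They move with bounded speed, so they are stationary on the time scale $1/\log\al$. We deal with their lack of smoothness by Calabi's trick.

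\begin{lemma}[Support functions]\label{lem:support}
For a compact set $B\sub N$ and $\ep>0$ there exists $C>0$ such that the following holds. If $P,Q\in B$ and $\tau(Q,P)\geq\ep$, then there is a smooth function $f\leq\tau(Q,\cdot)$ near $P$, with equality at $P$, such that $-\bn f(P)$ is the unit tangent of a maximising geodesic from $Q$ to $P$ and $|\cM f(P)|\leq C$. The same holds with the time orientation reversed.
\end{lemma}

\begin{proof}
The maximising geodesics $c\colon[0,1]\to N$ in question form a compact family of timelike geodesics. For a fixed small $\sigma>0$, the point $Q'=c(1-\sigma)$ lies in a convex neighbourhood of $P$. We let $f$ be $\tau(Q,Q')$ plus the length of the geodesic from $Q'$ in this neighbourhood. The bound follows by compactness.
\end{proof}

\begin{lemma}[Bound on expansion]\label{lem:outer}
Let $B\sub N^+$ be compact, let $A$ be a compact past set, possibly empty, and let $O\supset A$ be open in $N^+$. There exists $t_0>0$, independent of $\al\geq2$, such that the following holds. If a closed set $\cK\sub B\times I$ satisfies \textup{(W1)} and $K_t\sub A$, then $K_{t'}\sub O$ for $t\leq t'\leq t+t_0$.
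\end{lemma}

\begin{proof}
We may assume $t=0$. For $P\in B\setminus O$ we have $J^+(P)\cap A=\emptyset$. So we may choose $Q\in I^-(P)$ close to $P$ with $J^+(Q)\cap A=\emptyset$, and $0<\ep<\tau(Q,P)$.

If $P\notin\Si$ we take $Q\in N^+$. If $P\in\Si$ we take $Q$ on the normal geodesic through $P$, so that $\tau(Q,P)=\max_\Si\tau(Q,\cdot)$, as one sees in Gaussian coordinates. For $\ep$ close to this maximum, all geodesics from $Q$ to $\Si$ of length at least $\ep$ are almost normal to $\Si$. In both cases, the functions of Lemma~\ref{lem:support} satisfy $\al_f<2$ at every point of $\Si$ where $\tau(Q,\cdot)\geq\ep$.

We claim that $\tau(Q,\cdot)\leq\ep+2Ct'$ on $K_{t'}$. Otherwise, on some compact time interval, $\tau(Q,\cdot)-2Ct'$ attains a maximum greater than $\ep$ over $\cK$, necessarily at a positive time. There $F=f-2Ct'$ has a maximum on $\cK$ with $\del_tF<\cM F$, contradicting (W1). So a neighbourhood of $P$ is disjoint from $K_{t'}$ for a definite time, and we conclude by covering $B\setminus O$.
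\end{proof}

We say that a sequence of weak solutions $\cK^\al$, with $\al\to\infty$, \emph{starts at $K$} if all of their slices lie in one compact set $B$, every neighbourhood of $K$ contains $K_0^\al$ for large $\al$, and every compact subset of $K^\circ$ is contained in $K_0^\al$ for large $\al$. The time intervals may depend on $\al$.

Fix such a sequence, and write $\wt\cK^\al$ and $\wt\cD^\al$ for the sets $\cK^\al$ and $\cD^\al$ in the variables $(X,s)$. The \emph{upper limit} of a sequence of sets is the closed set of all subsequential limits of their points. Put
\[s_1=1+\ell_*\max_{\ov\Om}d(\cdot,\Si\setminus\Om).\]
Let $\cK^*$, $\cD^*$ and $\cD^*_\Si$ be the upper limits of $\wt\cK^\al\cap\{s\leq s_1\}$, $\wt\cD^\al$ and $\wt\cD^\al\cap(\Si\times\bbR)$ respectively. For $y\in\Si$ we define
\[\ov T(y)=\sup\{s\colon(y,s)\in\cK^*\},\qquad\un T(y)=\inf\{s\colon(y,s)\in\cD_\Si^*\},\]
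with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. These functions are upper and lower semicontinuous respectively. They control the flow away from $\Si$ as follows.

\begin{lemma}[Control by shadows]\label{lem:shadows}
\begin{enumerate}[(i)]
\item If $(X,s)\in\cK^*$, then $X\in K$ and $s\leq\ov T$ on $\cS(X)$.
\item If $(X,s)\in\cD^*$ and $X\in K^\circ$, then $s\geq\min_{\cS(X)}\un T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every neighbourhood $O$ of $K$ contains a compact past set $A$ which is a neighbourhood of $K$. Since $s_1/\log\al\to0$, Lemma~\ref{lem:outer} gives $X\in K$. The slices of $\cK^\al$ are past sets and shadows vary continuously, so $\cS(X)\times\{s\}\sub\cK^*$.

(ii) Suppose not. Then there are $X'\in I^+(X)\cap K^\circ$ and $s'>s$ with $\un T>s'$ on $\cS(X')$. For large $\al$, $\wt\cD^\al$ is disjoint from $\cS(X')\times[0,s']$ and from $J^-(X')\times\{0\}$. Let $\ep=\frac12\tau(X,X')$, and take $C$ from Lemma~\ref{lem:support} for the compact set $J^-(X')\cap N^+$. We claim that
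\[\tau(\cdot,X')\leq\ep+2Ct\quad\text{on }D_t^\al,\qquad\text{for }t\leq s'/\log\al.\]
Otherwise $\tau(\cdot,X')-2Ct$ attains a maximum greater than $\ep$ over this part of $\cD^\al$, at a positive time and away from $\Si$. There $F=2Ct-f$ has a minimum on $\cD^\al$ with $\del_tF>\cM F$, contradicting (W2). Letting $\al\to\infty$ in the claim gives $\tau(X,X')\leq\ep$, which is false.
\end{proof}

\section{The upper estimate}\label{sec:upper}

In this section we use neither (W2) nor (W3). This will matter when we construct weak solutions.

\begin{prop}\label{prop:sub}
$\ov T$ is a subsolution of \eqref{eq:limit}.
\end{prop}

\begin{proof}
We have $K\cap\Si=\ov\Om$, so $\ov T$ vanishes outside $\ov\Om$ by Lemma~\ref{lem:shadows}. Suppose that $\ov T\leq\psi$ near $y$, with $\ov T(y)=\psi(y)=s_0$ and $p=\n\psi(y)\neq0$. Since $\ov T\geq0$ we have $s_0>0$, and hence $(y,s_0)\in\cK^*$. Let $W=\{\ov T\geq s_0\}$ and $\ga=\ga_{y,p/|p|}$, and suppose for a contradiction that
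\[\ell_0:=\ell(W,y,p/|p|)<|p|.\]

We first construct a tube which reaches beyond $\ga(\ell_0)$. Near $y$, every point of $P=\{\psi=s_0\}$ is a limit of points outside $W$. For $r<\ell_0$ we have $\cS(\ga(r))\sub W$, so $\ga(r)\notin I^+(P)$. By \eqref{eq:focal}, $P$ has no focal point before $\ga(\ell_0)$. Hence for $0<r\leq\ell_0$ the index form
\[\int_0^r\big(|Y'|^2-\ip{\ov R(Y,\dot\ga)\dot\ga}{Y}\big)+\ip{\bn_{Y(0)}\mu}{Y(0)}+\frac{\n^2\psi(Y(0),Y(0))}{|p|}\]
is nonnegative on sections $Y$ of $\dot\ga^\perp/\bbR\dot\ga$ with $Y(r)=0$. Here $\ov R$ is the curvature tensor of $N$, and we identify the fibre over $y$ with $T_yP$.

We now replace $\psi$ by $\psi+d(\cdot,y)^2$, which adds $2|Y(0)|^2/|p|$ to the index form. A focal point of the new level set at $\ga(r)$ would give a Jacobi field of index zero with $Y(r)=0$ and $Y(0)\neq0$. So there is none with $r\leq\ell_0$. We may therefore choose $r_2\in(\ell_0,|p|)$ and a tube $Z$ as in section \ref{sec:barriers}, with $\ov T<\psi$ on $U\setminus\{y\}$.

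Consider $G=(s-\psi(w))/|p|$ on $\cK^*\cap(Z\times\bbR)$. Since $w\in\cS(E(w,r))$, Lemma~\ref{lem:shadows}(i) gives $s\leq\ov T(w)\leq\psi(w)$. So $G\leq0$, and equality forces $w=y$ and $s=s_0$. The same Lemma and $r_2>\ell_0$ show that $(\ga(r_2),s_0)\notin\cK^*$. Thus $G$ attains its maximum at $(y,s_0)$, and only within $\ga([0,r_2))\times\{s_0\}$.

Choose
\[r_2<r_1<|p|,\qquad\frac1{|p|}<\la<\frac1{r_1},\]
and let $F_\al$ be as in \eqref{eq:barrier}. Then $F_\al\to G$ uniformly. We pass to a subsequence along which $(y,s_0)$ is a limit of points of $\wt\cK^\al\cap\{s\leq s_1\}$. Then the maximum points of $F_\al$ over $\wt\cK^\al\cap(Z\times[0,s_1])$ accumulate only at maximum points of $G$. For large $\al$ they lie in $Z^\circ$ and have positive time, so (W1) applies. But Lemma~\ref{lem:barrier} gives $\del_tF_\al<\cM F_\al$ on $Z$ and $\al_{F_\al}<\al$ on $U$, a contradiction.
\end{proof}

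\begin{cor}[Collapse in finite time]\label{cor:collapse}
For every neighbourhood $O$ of $K$ and all large $\al$, we have $\wt\cK^\al\sub O\times[0,s_1)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:Lipschitz}, $\ov T\leq s_1-1$, so $\cK^*\sub K\times[0,s_1-1]$ by Lemma~\ref{lem:shadows}(i). This proves the claim for the part of $\wt\cK^\al$ with $s\leq s_1$. In particular the slice at $s_1$ is empty. All later slices are empty by Lemma~\ref{lem:outer}, applied repeatedly with the empty set.
\end{proof}

\section{The lower estimate}\label{sec:lower}

The barrier from below turns away from the null hypersurface before the end of the tube. Its end then lies in a region which the flow still occupies, by Lemma~\ref{lem:shadows}(ii).

\begin{lemma}\label{lem:S1}
$\un T$ satisfies \textup{(S1)}.
\end{lemma}

\begin{proof}
Let $y$, $\psi$ and $p$ be as in (S1), and write $s_0=\psi(y)$ and $\ga=\ga_{y,p/|p|}$. Suppose for a contradiction that we can choose
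\[|p|<r_1<r_2<r_3<\ell(\{\psi>s_0\},y,p/|p|).\]
Then $\psi>s_0$ on $\cS(\ga(r_3))\setminus\{y\}$, and $\ga([0,r_3])\sub K^\circ$ by admissibility. Using a partition of unity we find a smooth function which vanishes at $y$, is positive elsewhere, and is smaller than $\psi-s_0$ on $\cS(\ga(r_3))\setminus\{y\}$. After subtracting it from $\psi$, we may assume in addition that $\psi<\un T$ away from $y$.

Near $y$, every point of $P=\{\psi=s_0\}$ is a limit of points with $\psi<s_0$, so $\ga(r_3)\notin I^+(P)$. By \eqref{eq:focal} there is no focal point on $\ga([0,r_2])$, and we obtain a tube $Z\sub K^\circ$. For small $U$ the shadows of all its points lie in the domain of $\psi$. We claim that, after shrinking $U$ further,
\begin{equation}\label{eq:foot}
\psi|_{\cS(X)}\text{ attains its minimum only at }w,\qquad\text{for all }X=E(w,r)\in Z.
\end{equation}

If not, there are points $X_j=E(w_j,\varrho_j)\notin\Si$, with $w_j\to y$ and $\varrho_j\to r\in[0,r_2]$, and minimum points $w_j'\neq w_j$. As $\psi(w_j')\leq\psi(w_j)\to s_0$, we have $w_j'\to y$. By minimality, $X_j$ is not in the chronological future of the level set of $\psi$ near $w_j'$. By \eqref{eq:focal} it lies on one of the two null geodesics $\ga_{w_j',v}$ with $v=\pm\n\psi/|\n\psi|$. By Lemma~\ref{lem:small}, $\cS(X_j)$ contains a short segment leaving $w_j'$ in direction $v$, so the sign is positive. Thus $X_j=E(w_j',\varrho_j')$ for a bounded sequence $\varrho_j'$, and $\varrho_j'\to r$ because $\ga$ is injective. This contradicts the injectivity of $E$ near $(y,r)$, and \eqref{eq:foot} follows.

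Now let $(X,s)\in\cD^*$ with $X=E(w,r)\in Z$. By Lemma~\ref{lem:shadows}(ii) and \eqref{eq:foot},
\[s\geq\min_{\cS(X)}\un T\geq\min_{\cS(X)}\psi=\psi(w).\]
If $s=\psi(w)$, then $\un T(w)=\psi(w)$, so $w=y$ and $s=s_0$. Hence the function
\[G=\frac{s-\psi(w)}{|p|}+\eta\,(r-r_1)_+\]
attains its minimum over $\cD^*\cap(Z\times\bbR)$ at $(y,s_0)$, and only within $\ga([0,r_1])\times\{s_0\}$.

Choose $1/r_1<\la<1/|p|$, and let $F_\al$ be as in \eqref{eq:barrier}, so that $F_\al\to G$ uniformly. Along a subsequence, the minimum points of $F_\al$ over $\wt\cD^\al\cap(Z\times[0,s_0+1])$ accumulate only at minimum points of $G$. For large $\al$ they lie in $Z^\circ$, and they have positive time because $Z\cap D^\al_0=\emptyset$. So (W2) applies. But Lemma~\ref{lem:barrier} gives $\del_tF_\al>\cM F_\al$ on $Z$ and $\al_{F_\al}>\al$ on $U$, a contradiction.
\end{proof}

\begin{prop}\label{prop:super}
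$\un T$ is a supersolution of \eqref{eq:limit}.
\end{prop}

\begin{proof}
It remains to prove (S2). Suppose that $y\in\Om$, $s_0=\un T(y)<\infty$ and $\un T\geq s_0-Cd(\cdot,y)^4$ near $y$. On a small closed geodesic ball $\ov B_\rho(y)\sub\Om$ consider
\[\psi=s_0+\frac18\Big(\frac{\rho^2}2-d(\cdot,y)^2\Big).\]
Then $\psi(y)>\un T(y)$, while $\psi<\un T$ on $\del B_\rho(y)$. We stop each flow just before it reaches the graph of $\psi$.

Let $s_\al$ be the least time for which there is $w_\al\in\ov B_\rho(y)$ with $(w_\al,s_\al)\in\wt\cD^\al$ and $s_\al\leq\psi(w_\al)$. Along a subsequence this time exists and is positive, and $(w_\al,s_\al)\to(y_*,s_*)$ with $s_*\leq s_0$. Since $\un T(y_*)\leq s_*\leq\psi(y_*)$, the point $y_*$ lies in the open ball.

By (W3) there are points $(X_\al,s_\al')\in\wt\cD^\al$ with $s_\al'<s_\al$ which also converge to $(y_*,s_*)$. The restrictions of the flows to $0\leq s\leq s'_\al$ form a sequence which starts at $K$. Let $\un T'$ be its lower function. By the choice of $s_\al$ we have $\un T'\geq\psi$ in $B_\rho(y)$. Lemma~\ref{lem:shadows}(ii), applied to this sequence with $X=y_*$, gives $\un T'(y_*)\leq s_*$. Hence
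\[\un T'(y_*)=\psi(y_*)=s_*\leq s_0,\]
and in particular $d_*=d(y_*,y)>0$.

We have $|\n\psi(y_*)|=d_*/4$ and $\{\psi>\psi(y_*)\}=B_{d_*}(y)$. If $\rho$ was chosen small enough, Lemma~\ref{lem:small} shows that the corresponding value of $\ell$ at $y_*$ is at least $d_*/2$. This contradicts Lemma~\ref{lem:S1} for $\un T'$.
\end{proof}

\section{A comparison principle for the limit equation}\label{sec:comparison}

\begin{prop}\label{prop:comparison}
If $T_1$ is a subsolution and $T_2$ is a supersolution of \eqref{eq:limit}, then $T_1\leq T_2$.
\end{prop}

\begin{proof}
Otherwise $m=\sup(\theta^2T_1-T_2)>0$ for some $\theta\in(0,1)$. For $\delta>0$ we double the variables as in \cite{CIL}, and consider
\[\Phi(y,y')=\theta^2T_1(y)-T_2(y')-\delta^{-1}d(y,y')^4.\]
Where $\Phi\geq m/2$, we have $d(y,y')^4\leq\delta\sup T_1$, and $y$ lies in $\Gamma=\{T_1\geq m/2\}$. This is a compact subset of $\Om$ by Lemma~\ref{lem:Lipschitz}. So for small $\delta$ the function $\Phi$ attains its maximum at some $(y,y')\in\Gamma\times\Om$. We may assume that $e=d(y,y')$ is smaller than the injectivity radius near $\Gamma$ and than the constant $e_*$ of Lemma~\ref{lem:move}.

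If $e=0$, then $T_2\geq T_2(y')-\delta^{-1}d(\cdot,y')^4$, contradicting (S2). So $e>0$, and we write $y'=\exp^\Si_y(-ev)$. Let $W=\{T_1\geq T_1(y)\}$. Testing $T_1$ at $y$ gives
\[r:=\frac{4e^3}{\theta^2\delta}\leq\ell(W,y,v).\]
As $K$ and $W$ are closed, $X=\ga_{y,v}(r)$ lies in $K$ and $\cS(X)\sub W$. The point $y$ is not interior to $W$, since otherwise moving it towards $y'$ would increase $\Phi$. Hence $y\notin I^-(X)$, and Lemma~\ref{lem:move} provides $v'$, $X'$ and a set $W_1\sub W$ with distance function $\rho$.

For $w\in\Si$ let $w_1$ be a nearest point of $W_1$. The inequalities $\Phi(w_1,w)\leq\Phi(y,y')$ and $T_1(w_1)\geq T_1(y)$ give
\[T_2(w)\geq\psi(w):=T_2(y')+\delta^{-1}\big(e^4-\rho(w)^4\big).\]
The function $\psi$ is smooth near $y'$, where it touches $T_2$ and has gradient $\theta^2rv'$. Moreover $\psi>\psi(y')$ on $\cS(X')\setminus\{y'\}$, and $X'=\ga_{y',v'}(\theta r)\in K$. Now (S1) yields $\theta^2r\geq\theta r$, which is false.
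\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We construct weak solutions by H.~Ishii's version of Perron's method \cite{Ishii}.

\begin{prop}[Existence]\label{prop:existence}
Let $B$ be a compact past set with $K\sub B^\circ$. For all sufficiently large $\al$ there is a compact weak solution $\cK\sub B^\circ\times[0,\infty)$ on $I=[0,\infty)$ with $K_0=K$.
\end{prop}

\begin{proof}
Consider the family of all closed subsets of $B\times[0,\infty)$ which satisfy (W1), whose slices are past sets, and whose initial slice lies in $K$. It contains $K\times\{0\}$. Let $\cK$ be the closure of its union. The slices of $\cK$ are past sets, and $K_0=K$ by Lemma~\ref{lem:outer}.

Given a point $(X,t)$, we will use the perturbation
\[\omega(Y,t')=|(Y,t')-(X,t)|^4+\Lambda\chi(t'-t).\]
Here the norm is taken in local coordinates, $\Lambda>0$, and $\chi$ is a smooth nondecreasing function which vanishes exactly on $(-\infty,0]$. Neighbourhoods and their boundaries are taken relative to $N^+\times(0,\infty)$.

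\emph{Proof of \textup{(W1)}.} Suppose that $F$ violates (W1) at $(X,t)$. On a small compact neighbourhood $V$, which is independent of $\Lambda$, $F-\omega$ is a test function satisfying the same strict inequalities. For large $\Lambda$ we have $F-\omega<F(X,t)$ on the compact set $\cK\cap\del V$. Some member of the family passes so close to $(X,t)$ that $F-\omega$ has a maximum on it in the interior of $V$. This is a contradiction.

So $\cK$ is the largest member of the family. Corollary~\ref{cor:collapse} did not use (W2) or (W3), and it shows that for large $\al$ the set $\cK$ is compact and contained in $B^\circ\times[0,\infty)$.

\emph{Proof of \textup{(W2)}.} Suppose that $F$ violates (W2) at $(X,t)$. Then $(X,t)\in\cK$, since otherwise $F(\cdot,t)$ would have a local minimum on $N^+$, forcing $X\in\Si$ and $\al_F=1$. On a small compact neighbourhood $V\sub B\times(0,\infty)$, the test function $F_0=F+\omega$ satisfies $\del_tF_0>\cM F_0$, and $\al_{F_0}>\al$ at points of $\Si$. For large $\Lambda$ there is $c>F_0(X,t)$ with $F_0>c$ on $\cD\cap\del V$. Put
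\[\cA=\cK\cup\big(V\cap\{F_0\leq c\}\big).\]
This closed set agrees with $\cK$ near $\del V$. Its slices are past sets, since $F_0$ decreases along past-directed causal curves. It satisfies (W1) by Lemma~\ref{lem:touch}. Hence $\cA=\cK$. But $\cA$ is a neighbourhood of $(X,t)\in\cD$, a contradiction.

\emph{Proof of \textup{(W3)}.} Let $t\geq0$ and $X'\in K_t\setminus\Si$. The causal geodesics $c\colon[0,1]\to N$ from $\Si$ to $X'$ satisfy $-\ip{\dot c(0)}\mu\geq c_0$ for some $c_0>0$. Let $\ep=c_0/(2\al)$, take $C$ from Lemma~\ref{lem:support}, and put
\[\cA=\Big\{(Y,t')\in N^+\times\big[t,t+\tfrac\ep{2C}\big]\colon\tau(Y,X')\geq\ep+2C(t'-t)\Big\}.\]
The slice of $\cA$ at time $t$ lies in $K_t$. At a later time, a test function can have a maximum on $\cA$ only where equality holds, so that $\ep\leq\tau(Y,X')\leq2\ep$. Near such a point, and up to its time, $\cA$ contains the sublevel set of $F_0=2Ct'-f$ through the point. We have $\del_tF_0>\cM F_0$, and $\al_{F_0}\geq c_0/(2\ep)=\al$ if $Y\in\Si$. By Lemma~\ref{lem:touch}, $\cK\cup\cA$ belongs to the family, so $\cA\sub\cK$.

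The same argument works for every smaller $\ep$. Therefore each $X\in I^-(K_t)\cap N^+$ has a neighbourhood which lies in $K_{t'}$ for all $t'\geq t$ close to $t$. With $t=0$ this gives $D_0=N^+\setminus K^\circ$. Now suppose that $t>0$ and $(X,t)\in\cD$ is not a limit of earlier points of $\cD$. Then a neighbourhood of $X$ lies in $K_{t'}$ for all $t'<t$ close to $t$, and hence in $K_t$. So $X\in I^-(K_t)$, and $(X,t)$ is interior to $\cK$, a contradiction.
\end{proof}

We now prove the general convergence statement, and Theorem~\ref{thm:main} along with it.

\begin{thm}\label{thm:full}
Suppose that $K$ is admissible. Then \eqref{eq:limit} has a unique solution $T$, and every sequence of weak solutions which starts at $K$ has the following properties.
\begin{enumerate}
\item Every neighbourhood of $\cK^\infty$ contains $\wt\cK^\al$ for large $\al$.
\item Every compact subset of $\{(X,s)\in K^\circ\times[0,\infty)\colon T>s\text{ on }\cS(X)\}$ is disjoint from $\wt\cD^\al$ for large $\al$.
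\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:full} and \ref{thm:main}]
First take a sequence of the solutions from Proposition~\ref{prop:existence}. For these $\cK^\al\cup\cD^\al=N^+\times[0,\infty)$, so $\un T\leq\ov T$ by Corollary~\ref{cor:collapse}. Propositions \ref{prop:sub}, \ref{prop:super} and \ref{prop:comparison} give the reverse inequality. So $T=\ov T=\un T$ is a solution. It is unique by Proposition~\ref{prop:comparison}, Lipschitz by Lemma~\ref{lem:Lipschitz}, and positive in $\Om$ by (S2).

For an arbitrary sequence starting at $K$, the same three Propositions give $\ov T\leq T\leq\un T$. Statement (1) of Theorem~\ref{thm:full} follows from Corollary~\ref{cor:collapse} and Lemma~\ref{lem:shadows}(i), and statement (2) from Lemma~\ref{lem:shadows}(ii).

The function $X\mapsto\min_{\cS(X)}T$ is continuous, and positive on $K^\circ$. So $\cK^\infty$ is the closure of the set in (2). For solutions on $[0,\infty)$, the complement of $\wt\cD^\al$ lies in $\wt\cK^\al$. Hence $\wt\cK^\al\to\cK^\infty$ in the Hausdorff sense. Comparing the largest times in these compact sets gives $t_\al\log\al\to\max T$.
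\end{proof}

\begin{rem}
For classical solutions it is not necessary to assume that the slices lie in one compact set. Stop each solution when it first leaves $B^\circ$, with $B$ as in Proposition~\ref{prop:existence}. Corollary~\ref{cor:collapse} applies to the stopped solutions, and shows that for large $\al$ this never happens.
\end{rem}

\section{Proof of Theorem \ref{thm:flat}}\label{sec:flat}

In this section $\Si=\bbR^n\times\{0\}\sub\bbR_1^{n+1}$, so that $\cS(x,r)=\ov B_r(x)$ and $\ga_{y,v}(r)=(y+rv,r)$. We write $T_\Om$ for the right hand side of \eqref{eq:formula}.

\begin{lemma}\label{lem:explicit}
If $K=\ov{D^+(\Om)}=\{(x,r)\colon x\in\ov\Om,\ 0\leq r\leq d_\Om(x)\}$, then $T=T_\Om$.
\end{lemma}

\begin{proof}
The function
\[h(x)=\tfrac12\big(|x|^2-d_\Om(x)^2\big)=\max_{w\notin\Om}\big(x\cdot w-\tfrac12|w|^2\big)\]
is convex. Its subdifferential $\del h(x)$ is the convex hull of the set $\Pi(x)$ of points of $\bbR^n\setminus\Om$ nearest to $x$. The Legendre transform of $h$ is $h^*=T_\Om+\frac12|\cdot|^2$. In particular $T_\Om$ is continuous, and
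\begin{equation}\label{eq:face}
T_\Om=\tfrac12\big(d_\Om(x)^2-|x-\cdot|^2\big)\qquad\text{on }\del h(x).
\end{equation}
By its definition, $T_\Om$ is nonnegative and vanishes outside $\Om$.

Suppose that $\psi$ touches $T_\Om$ from above at $y$ with gradient $p\neq0$, and let $x$ be a maximiser in \eqref{eq:formula}. Then $p=x-y$, $|p|\leq d_\Om(x)$, and $T_\Om\geq T_\Om(y)$ on $\ov B_{|p|}(x)$. So $T_\Om$ is a subsolution.

Now let $y\in\Om$ and $x\in\del h^*(y)$. Then $y\in\del h(x)\setminus\Pi(x)$, so $y$ is interior to a segment in $\del h(x)$. By \eqref{eq:face}, $T_\Om$ has second derivative $-1$ along this segment. This gives (S2).

Finally let $\psi$ be as in (S1), so that we may take $x=y+p$. If (S1) fails, there is a closed ball $B'$ of radius $r>|p|$, with inward normal $p/|p|$ at $y\in\del B'$, such that $T_\Om\geq\psi>\psi(y)$ on $B'\setminus\{y\}$. There are two cases.

If $(w-y)\cdot p>0$ for some $w\in\Pi(x)$, then the segment from $y$ to $w$ enters $B_{|p|}(x)$. Since $|w-x|=d_\Om(x)>|p|$, it meets $\del B_{|p|}(x)\sub B'$ in a second point. There $T_\Om=\psi(y)$ by \eqref{eq:face}, a contradiction.

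Otherwise $(w-y)\cdot p\leq0$ on $\del h(x)$, so the segment through $y$ found above has a unit direction $\xi\perp p$. Then $D^2\psi(\xi,\xi)\leq-1$ at $y$. But $\psi|_{\del B'}$ has a minimum at $y$, which gives $D^2\psi(\xi,\xi)\geq-|p|/r>-1$. So $T_\Om$ is a solution, and the Lemma follows by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
(2) Any admissible $K$ lies in $\ov{D^+(\Om)}$, and $\ell$ increases with $K$. So $T$ is a subsolution for $\ov{D^+(\Om)}$, and $T\leq T_\Om$. The case of equality is Lemma~\ref{lem:explicit}. The maximum of $T_\Om$ is $R^2/2$, and it is attained exactly on $\{d_\Om=R\}$. This set contains no ball, so it is the last slice of $\cK^\infty$. The remaining statements follow from Theorem~\ref{thm:main}.

(1) Let $(x,r)\in K$ with $r>0$, and let $m$ be the minimum of $T$ over $\ov B_r(x)$. Consider the function which equals $T-m$ in $B_r(x)$ and $0$ elsewhere. It is a supersolution for the smaller admissible set $\ov{D^+(B_r(x))}$, because the shadows of interior points of this set lie in $B_r(x)$. Proposition~\ref{prop:comparison} and Lemma~\ref{lem:explicit} now give \eqref{eq:game}.

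Conversely, let $T'\geq0$ be lower semicontinuous and satisfy \eqref{eq:game}. It suffices to show that $T'$ is a supersolution. Taking $x=y$ and $r$ small gives (S2). Let $\psi$ be as in (S1), let $0<r<\ell(\{\psi>\psi(y)\},y,p/|p|)$ and put $x=y+rp/|p|$. By admissibility, $(x,r+\sigma)\in K$ for small $\sigma>0$. As $y$ is the only minimum point of $\psi$ over $\ov B_r(x)$, the minimum of $\psi$ over $\ov B_{r+\sigma}(x)$ is at least $\psi(y)-|p|\sigma-o(\sigma)$. Hence \eqref{eq:game} gives $0\geq r\sigma-|p|\sigma-o(\sigma)$, that is, $|p|\geq r$.
\end{proof}

\begin{rem}\label{rem:examples}
Let $K=\ov{D^+(\Om)}$.
\begin{enumerate}[(i)]
\item Suppose that $\Om=\{\sum y_i^2/a_i^2<1\}$, with $a_1$ the shortest semi-axis. Then
\[T=\frac{a_1^2}2\Big(1-\sum_i\frac{y_i^2}{a_i^2}\Big)_+.\]
Indeed, after adding $\frac12|y|^2$ the right hand side is convex, equal to $\frac12|y|^2$ outside $\Om$, and affine on chords parallel to the first axis. So it is the convex envelope $h^*$. Thus in the limit ellipsoids keep their shape.
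\item The open set $\{(x,y)\colon d_\Om(x)^2-|x-y|^2>r^2\}$ projects onto $\{d_\Om>r\}$ and onto $\{T>r^2/2\}$, in both cases with convex fibres. So these two sets have the same number of components. If there is more than one, as for a dumbbell, fix $s$ slightly larger than $r^2/2$. By Theorem~\ref{thm:full}, $K^\al_{s/\log\al}\cap\Si$ is disconnected for large $\al$. In particular, connected classical solutions must become singular before this time, although the weak solutions have not yet vanished.
\end{enumerate}
\end{rem}

We end with the self-similar collapse expected in \cite{KLS}, which occurs at every angle.

\begin{prop}[Self-shrinkers]\label{prop:shrinker}
For every $\al>1$ there is a rotationally symmetric spacelike disc $M\sub\bbR_1^{n+1}$ such that $\sqrt{-t}\,M$, $t<0$, solves \eqref{eq:MCF}.
\end{prop}

\begin{proof}
Write $M$ as the graph of $u(r)$, $r=|x|$, with $u'=-\tanh\beta$. The equation becomes
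\[\beta'=\frac u2+\Big(\frac r2-\frac{n-1}r\Big)\tanh\beta,\qquad u(0)=b>0,\quad\beta(0)=0.\]
The origin is a regular singular point, and the usual contraction argument for the integral equation gives a unique regular solution. It is defined for all $r$ and depends continuously on $b$. While $u>0$ we have $\beta>0$ for $r>0$, since $\beta'>0$ at every zero of $\beta$. We also have $\beta'\geq u/2$ once $r^2\geq2(n-1)$. So $u$ has a first zero $r_b\geq b$. By uniqueness $\beta(r_b)>0$, and therefore $\beta(r_b)$ is continuous in $b$.

As $b\to0$, $(u/b,\beta/b)$ converges to a solution of the linearised system, to which the same argument applies. Hence $\beta(r_b)\to0$. As $b\to\infty$, we use $u\geq b-r$ to get
\[\beta(r_b)\geq\frac12\int_{\sqrt{2n}}^b(b-r)\,dr\to\infty.\]
So $\al=\cosh\beta(r_b)$ takes every value in $(1,\infty)$.
\end{proof}

\end{document}
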